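# Shortest maximal green sequences for unpunctured surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cormier, Dillery, Resh, Serhiyenko and Whelan proved that a triangulated polygon with $n$ arcs and $t$ internal triangles has shortest maximal green sequences of length $n+t$. We treat all triangulations of all unpunctured surfaces. We introduce a combinatorial defect $\delta\le\max(0,-\chi)$ and prove that the minimal length lies between $n+t+\delta$ and $n+t+\frac52\delta$. It equals $n+t+\delta$ whenever $\chi\ge-2$, and this range is sharp. On each fixed surface the minimal length is computable in linear time. When the surface varies, deciding whether it equals $n+t$ is NP-complete.

## 1. Introduction

Let $S$ be a compact connected oriented surface with nonempty boundary and Euler characteristic $\chi$. Mark finitely many points of $\partial S$, at least one on each component. Let $T$ be a triangulation with $n\ge1$ arcs and $t$ *internal* triangles, meaning triangles all of whose sides are arcs. Let $Q$ be its quiver, and let $\ell(T)$ be the minimal length of a maximal green sequence (MGS) of $Q$.

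**Previous results.** Cormier, Dillery, Resh, Serhiyenko and Whelan [CDRSW] proved that $\ell(T)=n+t$ for the disc. Garver, McConville and Serhiyenko [GMS] found the minimal length for the annulus and the once-punctured disc. Mills [M] proved that an MGS exists for every $T$ considered here. To my knowledge, the minimal length has not been determined for the triangulations of any unpunctured surface with $\chi<0$.

**The defect.** The ends of arcs at a marked point are linearly ordered, and consecutive ends are joined by an arrow of $Q$. We call the resulting path a *fan*. Every arrow occurs exactly once in exactly one fan.

A *schedule* is a total order $\prec$ on the arrows that increases along each fan. Let $\alpha,\beta,\gamma$ be the arrows of an internal triangle, in their order along the 3-cycle. The triangle is *bad* if $\alpha\prec\beta\prec\gamma$ up to cyclic rotation, and *good* otherwise. Define
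$$\delta=\delta(T)=\text{the least number of bad triangles in a schedule.}$$

**Theorem A.** For every $T$,
$$\ell(T)\ \ge\ n+t+\delta,$$
with equality if $\delta\le2$. If $\delta>0$, then $\ell(T)<n+t+\frac52\delta$. In particular, $\ell(T)=n+t$ if and only if $\delta=0$.

**Theorem B.** We have $\delta\le\max(0,-\chi)$, with equality if no triangle has exactly one boundary side. If no two internal triangles share an arc, then $\delta=0$.

**Corollary C.**

1. The formula $\ell(T)=n+t+\delta$ holds for every triangulation of a sphere with at most four holes or a torus with at most two holes.
2. The formula $\ell(T)=n+t$ holds for all markings and triangulations of $S$ if and only if $S$ is a disc or an annulus.
3. On every surface, $\ell(T)<\frac52n$.

*Proof.* The surfaces in (1) are those with $\chi\ge-2$. For (2), note that gluing a triangle onto each boundary segment produces a triangulation with $\delta=\max(0,-\chi)$. For (3), use $t\le 2n/3$ and $-\chi=(n-m)/3$, where $m$ is the number of marked points. ∎

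Section 6 shows that the formula in (1) fails for a triangulation with $\chi=-3$. The exact value in general is governed by the following theorem.

**Theorem D.**

1. For each fixed $S$, there is an algorithm that computes $\ell(T)$ in time $O(n)$, for any number of marked points.
2. When $S$ varies, deciding whether $\ell(T)=n+t$ is NP-complete.

Apart from the disc and the annulus, these results are new. Punctured surfaces are not treated.

Two known ideas guided the proofs, although no result about them is used. Schedules resemble Klyachko's car motions on maps [Kl]. The count in Section 4 imitates counting flippable edges in a triangulated core of a flat surface; for cores, see [Ta].

## 2. Preliminaries

### Ends and ownership

The quiver $Q$ has no loops or 2-cycles [ABCP], and each arc lies in two different triangles.

Let the arc $h$ be a side of a triangle $\Delta$. Name its two ends $h^{\rm in}$ and $h^{\rm out}$, so that the arrow of $\Delta$ into $h$ arrives at $h^{\rm in}$ and the arrow of $\Delta$ out of $h$ leaves from $h^{\rm out}$. If one of these arrows is missing because $\Delta$ has a boundary side, then $h^{\rm in}$ is first in its fan, or $h^{\rm out}$ is last, respectively. For the other triangle containing $h$, the two names are interchanged.

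Given a schedule, an internal triangle *owns* its side $h$ if its arrow out of $h$ precedes its arrow into $h$. Non-internal triangles own nothing. A good triangle owns two sides and a bad triangle owns one. No arc has two owners $\Delta,\Delta'$, since the four arrows at that arc would satisfy
$${\rm out}_\Delta\prec{\rm in}_\Delta\prec{\rm out}_{\Delta'}\prec{\rm in}_{\Delta'}\prec{\rm out}_\Delta .$$

### Green sequences as sequences of bricks

Let $A$ be $\mathbb CQ$ modulo the paths of length two that lie in a single triangle. This finite-dimensional gentle algebra is the Jacobian algebra of a nondegenerate potential [ABCP, L]. Its nonzero paths are the subpaths of fans.

We use two standard facts.

* The quiver $Q$ has an MGS of length $L$ if and only if $\operatorname{mod}A$ has a maximal chain of torsion classes $0=\mathcal T_0\subsetneq\dots\subsetneq\mathcal T_L=\operatorname{mod}A$. See [AIR, BY, BST] and [Ke, §5].
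* For a finite-dimensional algebra, such chains correspond to the sequences of bricks $B_1,\dots,B_L$ that satisfy (G1) below and admit no further insertion. The category $\mathcal T_k\cap\mathcal T_{k-1}^\perp$ consists of the iterated extensions of $B_k$. See Demonet's appendix to [Ke], which generalizes a theorem of Igusa.

Accordingly, an *MGS of an algebra* is a sequence of bricks $B_1,\dots,B_L$ such that:

* **(G1)** $\operatorname{Hom}(B_i,B_j)=0$ for $i<j$.
* **(G2)** Every module $M$ has a filtration $0=M_0\subseteq\dots\subseteq M_L=M$ in which $M_k/M_{k-1}$ is zero or an iterated extension of $B_k$.

Indeed, a maximal chain gives (G2) by taking torsion submodules, and (G2) prevents any insertion. Duality reverses these sequences, so the choice of left or right modules does not affect their lengths.

Given an MGS, call the $B_k$ *stable* and put $\varphi(B_k)=k$. All simple modules $S_h$ are stable. We constantly use the following consequence of (G1):
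$$\text{a nonzero map }B\to B'\text{ of stable modules forces }\varphi(B)\ge\varphi(B').\tag{1}$$

### Segments

A *segment* is a nonempty run of consecutive ends in a fan. We identify it with the uniserial module of the corresponding path. We compose paths from left to right and use left modules, so **initial subsegments are submodules and terminal subsegments are quotients**.

Distinct segments are isomorphic only when they are the two ends of one arc. If the segment $Y$ immediately follows $X$ in a fan, we write $XY$ for their union.

Fix an MGS of $A$.

**Lemma 1.**

(a) Every segment can be cut into stable segments along which $\varphi$ strictly increases. For any such cutting, each stable subsegment lies in one piece.

(b) If $X,Y$ are adjacent stable segments, then $XY$ is stable if and only if $\varphi(X)>\varphi(Y)$.

(c) Every stable segment with more than one end is $XY$ for some stable $X,Y$.

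*Proof.* (a) Existence follows from (G2), since adjacent segments are not isomorphic. Suppose a stable subsegment $Z$ meets several pieces, the first being $P$ and the last $P'$. Then there are nonzero maps $P\to Z\to P'$, contradicting (1).

(b) By (a), the cutting of $XY$ is either $(XY)$ or $(X,Y)$. The latter occurs exactly when $\varphi(X)<\varphi(Y)$.

(c) Let $X$ be the longest proper stable initial subsegment, and cut the remainder into $Y_1,\dots,Y_s$ as in (a). If $s\ge2$, then $XY_1$ is not stable, so $\varphi(X)<\varphi(Y_1)$. The cutting $X,Y_1,\dots,Y_s$ of a stable segment then contradicts (a). ∎

**Lemma 2.** Let $e,e'$ be the two ends of an arc $h$.

(a) Suppose $X,Xe,X',X'e'$ are stable. Let $Z$ be the string module obtained by joining $Xe$ and $X'e'$ at $h$. If $Z$ is not stable, then $\varphi(X)<\varphi(X'e')$ or $\varphi(X')<\varphi(Xe)$.

(b) Suppose $Y,eY,Y',e'Y'$ are stable. If the string module joining $eY$ and $e'Y'$ at $h$ is not stable, then $\varphi(e'Y')<\varphi(Y)$ or $\varphi(eY)<\varphi(Y')$.

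*Proof.* The statements are dual, so we prove (a). The module $Z$ has top $S_h$ and radical $X\oplus X'$, and $Z/X\cong X'e'$. By symmetry assume $\varphi(X)\le\varphi(X')$.

By (G2), $Z$ has a stable submodule $B$ and a stable quotient $B'$ with $\varphi(B)\le\varphi(B')$. Since $B\ne Z$, we have $B\subseteq X\oplus X'$. Hence $\varphi(X)\le\varphi(B)\le\varphi(B')$.

If the composite $X\to Z\to B'$ were nonzero, it would be an isomorphism by (1), and $Z$ would decompose. So $B'$ is a quotient of $X'e'$, and $\varphi(X)\le\varphi(X'e')$. The inequality is strict because these two modules have different tops. ∎

## 3. Proof of Theorem B

Let $T$ have $N$ triangles and $m$ marked points. Then $3N=2n+m$ and $\chi=N-n$.

**The upper bound.** Regard boundary segments as additional vertices of the quiver, so that all $3N$ corners become arrows. A *full schedule* is a total order on the corners that increases around each marked point. Goodness and ownership now make sense for every triangle and side. It suffices to find a full schedule with at most $\max(0,-\chi)$ bad triangles.

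We use induction on $N$. A single triangle can be made good. Suppose $T$ has an *ear*, meaning a triangle with two boundary sides. Remove it and apply induction. Reinsert its two base corners in any permitted positions. The corner at its tip is unconstrained, and can be placed so that the ear is good.

Now suppose $N>1$ and there are no ears. For a boundary segment $s$, the corner into $s$ is last at some marked point $p$, and the corner out of $s$ is first at the next marked point $p^+$. List the marked points one boundary component at a time, in the order $p,p^+,p^{++},\dots$. List the corners one marked point at a time in this order.

The four corners at an arc form two pairs that are consecutive in the list. So each arc has exactly one owner. If there are $b$ boundary components, then exactly $b$ boundary segments are owned, namely those leading from the last listed point of a component to the first. Counting owned sides shows that there are $2N-n-b$ bad triangles.

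For each of the other $m-b$ boundary segments, the corner into it immediately precedes the corner out of it. Its triangle is therefore bad, and becomes good when these two corners are interchanged. The two corners lie at different marked points. Different boundary segments lie in different triangles, since there are no ears. So we may make all these interchanges, which leaves $2N-n-m=-\chi$ bad triangles.

**Equality.** In any schedule at most $n$ sides are owned, so $\delta\ge2t-n$. If no triangle has exactly one boundary side, then $2n=3t+(N-t)$, and so $2t-n=-\chi$.

**No shared arcs.** Take any schedule and an internal triangle $\Delta$. The triangle across a side $h$ is not internal. Hence the arrow of $\Delta$ out of $h$ is first in its fan, or the arrow of $\Delta$ into $h$ is last in its fan.

If some arrow of $\Delta$ is both first and last, move it so that $\Delta$ is good. Otherwise, going around $\Delta$ shows that all three arrows are first or all three are last. Move them to the beginning or the end of the schedule in a good order. Other triangles are unaffected, so we can make every triangle good. ∎

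## 4. The lower bound

Fix an MGS of $A$ of length $L$. We construct a schedule with at most $L-n-t$ bad triangles.

### Step 1: binary trees

Cut each fan as in Lemma 1(a), and call the pieces *blocks*. Let $H$ be the set of arrows inside blocks.

Using Lemma 1(c), split each block repeatedly until only single ends remain. This gives a forest of binary trees whose *nodes* are stable segments. Each $\gamma\in H$ is the splitting arrow of exactly one node. We say that the two children of this node fill the *left slot* and the *right slot* of $\gamma$. The nodes give $n+|H|$ distinct stable modules.

A *hinge* is either

* a node that is neither a block nor a single end, or
* an arc neither of whose ends is a block.

Let $I$ be the number of hinges, and let $u$ be the number of arcs both of whose ends are blocks. Counting the nodes that fill slots gives
$$2|H|=I+(n-u).\tag{2}$$

For a triangle $\Delta$ and an arc $h$ among its sides, let $X_h$ be the largest node terminating at $h^{\rm out}$, and let $Y_h$ be the largest node starting at $h^{\rm in}$. Put $x(h)=\varphi(X_h)$ and $y(h)=\varphi(Y_h)$, suppressing $\Delta$ from the notation. By (1), every node $Y$ starting at $h^{\rm in}$ and every node $X$ terminating at $h^{\rm out}$ satisfy
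$$y(h)\le\varphi(Y)\le\varphi(S_h)\le\varphi(X)\le x(h).\tag{3}$$

Let $\gamma:c\to a$ be an arrow of $\Delta$. If $\gamma\in H$, its slots are filled by $X_c$ and $Y_a$. Otherwise $X_c$ and $Y_a$ are consecutive blocks, so
$$\gamma\notin H\ \Longrightarrow\ x(c)<y(a).\tag{4}$$

### Step 2: each hinge gives a new stable module or a charge

For each hinge we either find a stable module that is not a node, or make one charge to a triangle. Except in case (v), the charge is attached to a slot that the hinge fills. For an arrow $\gamma:c\to a$ in $H$ we will have
$$\begin{aligned}\text{right slot charged}&\ \Longrightarrow\ x(c)<x(a),\\ \text{left slot charged}&\ \Longrightarrow\ y(c)<y(a).\end{aligned}\tag{5}$$

(i) *The hinge is the node $Y_a$ in the right slot of $\gamma$, with children $Y_1,Y_2$.* If $X_cY_1$ is stable, take it. Otherwise $x(c)<\varphi(Y_1)\le x(a)$ by Lemma 1(b) and (3), and we charge this slot.

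(ii) *The hinge is the node $X_c$ in the left slot of $\gamma$, with children $X_1,X_2$.* If $X_2Y_a$ is stable, take it. Otherwise $y(c)\le\varphi(X_2)<y(a)$, and we charge this slot.

(iii) *The hinge is an arc whose ends fill two right slots.* Take the module of Lemma 2(a) if it is stable. Otherwise that lemma and (3) give $x(c)<x(a)$ for one of the two arrows $c\to a$ involved. Charge its right slot.

(iv) *The hinge is an arc whose ends fill two left slots.* Proceed dually, using Lemma 2(b).

(v) *The hinge is an arc $h$ whose ends fill a right slot and a left slot.* The two arrows then belong to the same triangle, and $x(h)=y(h)$ in that triangle. Charge the triangle once. These two slots receive no other charge.

The modules found are distinct and are not nodes. In (i) and (ii), the smallest node containing the new segment is the one split at $\gamma$. The new segment is a proper initial subsegment of that node in (i), and a proper terminal subsegment in (ii). In (iii) the module has simple top and nonsimple socle, and in (iv) the reverse holds. The simple top or socle identifies the hinge.

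Let $r(\Delta)$ be the number of charges to $\Delta$. We have shown that
$$L\ge n+|H|+I-\sum_\Delta r(\Delta).\tag{6}$$

### Step 3: local estimates

Give the $j$-th end of a block $B$ the value $\tau=\varphi(B)+j/(2n+1)$. Then $\tau$ strictly increases along each fan. Say that $\Delta$ *claims* $h$ if $\tau(h^{\rm out})<\tau(h^{\rm in})$.

The two ends of an arc have equal values exactly when both are blocks. So $n-u$ arcs are claimed, each by one triangle.

If $\Delta$ claims $h$, then some arrow of $\Delta$ at $h$ lies in $H$. Otherwise $X_h$ and $Y_h$ are blocks. By (3), either $x(h)>y(h)$ or both blocks are single ends, and in neither case is $h$ claimed.

Let $o(\Delta)$ be the number of sides claimed by $\Delta$, and let $k(\Delta)$ be the number of its arrows in $H$. By (2) and (6),
$$L\ge n+\sum_\Delta w(\Delta),\qquad w=3k-o-r.\tag{7}$$

**Lemma 3.** A non-internal triangle has $w\ge0$ and $r\le2k$. An internal triangle satisfies one of the following:

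* $k=1$, $r=0$ and $o\le2$;
* $k=2$ and $r\le2$;
* $k=3$ and $r\le5$.

*Proof.* Let $\Delta$ be non-internal. If $k=0$, then $o=r=0$. Otherwise its only arrow $c\to a$ lies in a block $B$, and $o,r\le2$. If $o=2$, then $x(a)\le\varphi(B)\le y(c)$, so $r=0$ by (3) and (5). Thus $o+r\le3$.

Now let $\Delta$ be internal, with arrows $c\to a\to b\to c$. The case $k=0$ is impossible, since (3) and (4) would give $x(c)<x(a)<x(b)<x(c)$.

Suppose only $c\to a$ lies in $H$. Then $b$ is not claimed, and
$$x(a)<y(b)\le x(b)<y(c).\tag{8}$$
By (3) and (5), neither slot is charged.

Suppose exactly $c\to a$ and $a\to b$ lie in $H$, so that $x(b)<y(c)$. Charging both right slots would give $x(c)<x(b)$. Charging both left slots would give $y(c)<y(b)$. Both are impossible by (3), so $r\le2$ unless $a$ is a hinge of type (v) charged to $\Delta$. In that case, charging both remaining slots would give $y(c)<y(a)=x(a)<x(b)$, which is again impossible. Hence $r\le2$.

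Finally, if $k=3$ and $r=6$, then all six slots are charged separately. This gives $x(c)<x(a)<x(b)<x(c)$, a contradiction. ∎

Thus an internal triangle has
$$w=3-o\quad\text{if }k=1,\qquad w\ge4-o\quad\text{if }k\ge2.\tag{9}$$
In particular $w\ge1$, and $w\ge2$ if $o\le1$. By (7), at most $L-n-t$ internal triangles claim fewer than two sides.

### Step 4: the schedule

For an arrow $\gamma$, let $J_\gamma$ be the open interval between the $\tau$-values of the two ends it joins. Any choice of distinct times, one in each $J_\gamma$, defines a schedule. We may choose the times separately for each triangle.

Suppose an internal triangle has arrows $\alpha:c\to a$, $\beta:a\to b$, $\gamma:b\to c$, and claims $a$ and $c$. Then
$$\inf J_\beta<\sup J_\alpha,\qquad \inf J_\alpha<\sup J_\gamma .$$
If also $\inf J_\beta<\sup J_\gamma$, we can arrange $\beta\prec\alpha\prec\gamma$. Otherwise $J_\gamma$ lies to the left of $J_\beta$, and we can arrange $\alpha\prec\gamma\prec\beta$. In both cases the triangle is good.

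Hence $\delta\le L-n-t$, which is the lower bound of Theorem A. ∎

## 5. The upper bound

### Gluing

Let $H$ now be any set of arrows. Deleting the other arrows cuts the fans into *$H$-blocks*. Let $A_H$ be the subalgebra of $A$ generated by the vertices and $H$. It is also the quotient of $A$ by the other arrows. It is a product of algebras $A_R$, one for each connected component $R$ of the quiver $(Q_0,H)$.

From now on, we allow $\varphi$ to be any strictly increasing real labelling of an MGS. The next lemma is in the spirit of the direct sum constructions in [GMS], but it allows arrows in both directions between components.

**Lemma 4.** Suppose each $A_R$ has a labelled MGS, all $H$-blocks are stable, and their labels strictly increase along every fan. Then the union of these sequences, sorted by label with ties broken arbitrarily, is an MGS of $A$.

*Proof.* The union $B_1,\dots,B_L$ is an MGS of $A_H$, and (G1) persists over $A$. Let $M$ be an $A$-module, and let $(M_j)$ be the filtration (G2) of its restriction to $A_H$.

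Take an arrow $\gamma\notin H$. It lies between consecutive blocks $B_k$ and $B_{k'}$ with $k<k'$. Writing $D$ for the vector space dual, we have isomorphisms of $A_H$-modules
$$A_H\gamma\cong B_k,\qquad D(\gamma A_H)\cong B_{k'}.$$

For $v\in M$, the module $A_H\gamma v$ is a quotient of $B_k$. Since $\operatorname{Hom}(B_k,M/M_k)=0$, we get $\gamma M\subseteq M_k$.

For $f\in DM$, the map $v\mapsto(z\mapsto f(zv))$ is an $A_H$-homomorphism $M\to D(\gamma A_H)$. It vanishes on $M_k$ by (G1). Hence $\gamma M_k=0$.

It follows that $\gamma M_j\subseteq M_{j-1}$ for all $j\ge 1$. So the $M_j$ are $A$-submodules, and arrows outside $H$ act as zero on the factors. This proves (G2) over $A$. ∎

Let $R$ be an orientation of the path $e_0-e_1-\dots-e_s$, drawn from left to right, with $s\ge1$. Deleting the leftward arrows leaves directed paths $U_1,\dots,U_p$, numbered from the left. Deleting the rightward arrows leaves $V_1,\dots,V_q$, numbered from the right. Single vertices count as paths, so $p+q=s+2$.

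**Lemma 5.** Suppose distinct real labels satisfy
$$\varphi(U_1)<\dots<\varphi(U_p),\qquad \varphi(V_1)<\dots<\varphi(V_q),$$
$$\varphi(U_1)<\varphi(V_q),\qquad \varphi(V_1)<\varphi(U_p).$$
Then they extend to a labelled MGS of $\mathbb CR$ of length $\binom{s+2}2$.

*Proof.* The indecomposable modules are the $\binom{s+2}2$ interval modules, and all are bricks. Give an interval coordinates $(\xi,\eta)$ as follows.

Put $\xi=0$ if the interval contains $e_0$. Otherwise, suppose the arrow just to its left is the $i$-th arrow of that direction, counted from the left. Put $\xi=i$ if this arrow points away from the interval, and $\xi=-i$ if it points into it. Define $\eta$ symmetrically at the right end, counting from the right. The coordinates determine the interval.

Passing to an interval submodule weakly increases both coordinates, and passing to an interval quotient weakly decreases them. So a nonzero map $M\to M'$ forces $M\ge M'$ in the coordinatewise order. Every linear extension of this order therefore satisfies (G1). It satisfies (G2) because every module is a direct sum of intervals.

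Now $U_i=(i-1,\,i-p)$ and $V_j=(j-q,\,j-1)$. The order relations among these modules are exactly those in the hypothesis. A strictly increasing real function on a subset of a finite poset extends to the whole poset, one element at a time, and the values can be kept distinct. ∎

### From a schedule to a green sequence

Fix a schedule. A *selection* is a set $H$ consisting of one arrow from each internal triangle, incident to every side that the triangle owns. There is one choice in a good triangle and there are two in a bad triangle.

**Proposition 6.** For a selection $H$, every component $R$ of $(Q_0,H)$ is an oriented type $A$ diagram. If $R$ has $s_R$ arrows, then
$$\ell(T)\le\sum_R\binom{s_R+2}2=n+t+\sum_R\binom{s_R}2 .$$

*Proof.* Realize the schedule by real times. The *window* $W(P)$ of a segment $P$ is the open interval between the times of the arrows just before and just after $P$ in its fan. A missing arrow contributes $-\infty$ or $+\infty$. If each $H$-block receives a label in its window, the labels increase along every fan.

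Each arc meets at most two arrows of $H$, and these lie in different triangles. So a component $R$ is a path or a cycle as an undirected graph, and carries no relations.

Traverse $R$ as $e_0,\dots,e_s$, and let $\Delta_i$ be the triangle of the arrow between $e_{i-1}$ and $e_i$. Let $\Delta_0$ and $\Delta_{s+1}$ be the remaining triangles at $e_0$ and $e_s$. Let $u_i$ be the end of $e_i$ that is "in" for $\Delta_i$ and "out" for $\Delta_{i+1}$, and let $v_i$ be its other end.

We claim that $W(u_{i-1})$ lies to the left of $W(u_i)$. If the selected arrow is $e_{i-1}\to e_i$, it joins these two ends, and the claim is clear. Otherwise the unselected arrows of $\Delta_i$ are $e_{i-1}\to b\to e_i$. Since $\Delta_i$ does not own $b$, the first precedes the second, which again proves the claim. By symmetry,
$$W(u_0)<\dots<W(u_s),\qquad W(v_s)<\dots<W(v_0).$$
In particular, $R$ is not a cycle.

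The blocks in $R$ are $U_1,\dots,U_p$, formed from the $u_i$, and $V_1,\dots,V_q$, formed from the $v_i$. The windows in each family are disjoint and increasing.

The triangle $\Delta_0$ has no selected arrow at $e_0$, so it does not own $e_0$. Likewise $\Delta_{s+1}$ does not own $e_s$. Therefore
$$\inf W(U_1)<\sup W(V_q),\qquad \inf W(V_1)<\sup W(U_p).$$

If $s=0$, the two windows meet, and we label the simple module by a common point. If $s\ge1$, we can choose labels in the windows that satisfy Lemma 5:

* If $p,q\ge2$, label $U_1,V_1$ near the left ends of their windows, and $U_p,V_q$ near the right ends.
* If $p=1$, first label $U_1$ by a point of $W(U_1)\cap(\inf W(V_1),\sup W(V_q))$. Then label $V_1$ below it and $V_q$ above it. The case $q=1$ is symmetric.

Lemmas 5 and 4 now give the required MGS. The final equality follows from $\sum(s_R+1)=n$ and $\sum s_R=t$. ∎

### Completion of the proof of Theorem A

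Take a schedule with $\delta$ bad triangles. The sum $E=\sum_R\binom{s_R}2$ counts pairs of internal triangles whose selected arrows lie in the same component. We choose the selection so that $E$ is small.

In a bad triangle, the selected arrow joins the owned side to another side, which we call the *exit*. The *route* of a bad triangle begins by moving to its exit, and continues as follows:

* If the exit has no owner, the route stops at that arc.
* If its owner is good, the route stops at that triangle.
* If its owner is bad, the route continues through the owner's exit.

The route follows a component of $H$, so it stops. Call the place where it stops its *terminal*. A good triangle is its own terminal.

When two selected arrows meet at an arc, at most one of their triangles owns that arc, and it is the exit of each non-owner. Hence all triangles of a component have the same terminal. Each terminal has two possible *approaches*: the two sides of the unowned arc, or the two owned sides of the good triangle.

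**The case $\delta\le2$.** It suffices to send the bad triangles directly to distinct terminals, since then $E\le\delta$. This is immediate for $\delta\le1$.

Let $\Delta,\Delta'$ be the two bad triangles. Each has at most one possible exit owned by the other. They cannot both have one, since some selection would then contain a cycle. So we may assume that both possible exits of $\Delta'$ lead directly to terminals. Send $\Delta$ directly to a terminal. Only one approach to that terminal remains, so $\Delta'$ can be sent to a different one. Together with Section 4, this gives $\ell(T)=n+t+\delta$.

**The general case.** Choose the exits independently and uniformly at random. Routes can be traced backwards uniquely, because a route enters a bad triangle only through its owned side. For a route to reach a given bad triangle or a given approach after $i$ steps, $i$ distinct prescribed triangles must choose prescribed exits. This has probability at most $2^{-i}$. The expected number of routes arriving there is thus less than $\sum_{i\ge1}2^{-i}=1$.

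For $\delta>0$, the pairs counted by $E$ are of three kinds.

1. A bad triangle and its good terminal. There are at most $\delta$ such pairs.
2. Two bad triangles, one on the route of the other. The expected number is less than $\delta$.
3. Two bad triangles reaching a terminal by different approaches. Condition on the route of one bad triangle. A route using the other approach passes through different triangles, so the same estimate gives fewer than one expected partner. Each pair is counted twice, so the expected number is less than $\delta/2$.

Some selection therefore has $E<\frac52\delta$. ∎

## 6. The range $\chi\ge-2$ is sharp

**Proposition 7.** The genus two surface with one boundary component has a triangulation with $n=11$, $t=7$, $\delta=3$ and $\ell(T)=22=n+t+\delta+1$.

*Proof.* Write $(a,b,c)$ for a triangle with arrows $a\to b\to c\to a$. Glue the triangles
$$(z,h,h'),\quad (h,3,4),\ (1,2,3),\ (1,2,4),\quad (h',3',4'),\ (1',2',3'),\ (1',2',4'),$$
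and attach an ear at $z$. The surface has one boundary component and $\chi=8-11=-3$. There is a single fan:
$$z,\ h,3,1,2,3,4,1,2,4,h,\ h',3',1',2',3',4',1',2',4',h',\ z.$$

The schedule is therefore unique. Its bad triangles are $(z,h,h')$, $(h,3,4)$ and $(h',3',4')$, which own $z$, $h$ and $h'$ respectively. The good triangles select $2\to3$, $4\to1$, $2'\to3'$ and $4'\to1'$. Every selection has components with $3,2,1,1$ arrows. Proposition 6 gives $\ell(T)\le10+6+3+3=22$.

Suppose an MGS has length $21$, and use the notation of Section 4. Since there is only one fan, an internal triangle claims exactly the sides that it owns. By (7) and (9), every internal triangle has $k=1$. Hence $H$ is a selection. We show that all 22 interval modules of its components are stable, which is a contradiction.

If such a module is not stable, (G2) cuts it into several stable intervals. Some arrow $c\to a$ of $H$ then leads from a piece $Z$ to a piece $Z'$ with $\varphi(Z)<\varphi(Z')$.

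The block $Y_c$ is the maximal directed path of the component that starts at $c$ and avoids this arrow. So $Z\cap Y_c$ is a quotient of $Z$ and a submodule of $Y_c$, giving a nonzero map $Z\to Y_c$. Dually there is a nonzero map $X_a\to Z'$. Thus
$$y(c)\le\varphi(Z)<\varphi(Z')\le x(a),$$
contradicting (8). ∎

## 7. Proof of Theorem D

### A fixed surface

Apply Section 4 to a shortest MGS, and put $d=\ell(T)-n-t$. We have $|H|-t\le d$, and Lemma 3 gives $\sum r\le3(|H|-t)$. By (6),
$$I\le d+2(|H|-t)\le3d.$$

Each hinge links two arrows of $H$. A node links its splitting arrow to that of its parent, and an arc links the two arrows whose slots its ends fill. These links connect all arrows in a component of $(Q_0,H)$. By Theorems A and B, each component therefore has at most
$$K=\left\lfloor\tfrac{15}2\max(0,-\chi)\right\rfloor+1$$
arrows.

Now consider all pairs $(H,\lambda)$ with the following properties:

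* $H$ is a set of arrows whose components have at most $K$ arrows.
* $\lambda$ is a real function on ends that is constant across arrows in $H$ and strictly increasing across the other arrows.

For a component $R$, let $c(R,\lambda)$ be the least length of a labelled MGS of $A_R$ in which the blocks are stable with labels $\lambda$. Put $c(R,\lambda)=\infty$ if there is none. Then
$$\ell(T)=\min_{(H,\lambda)}\ \sum_Rc(R,\lambda).\tag{10}$$
The inequality $\le$ is Lemma 4. For $\ge$, use the set $H$ and the block labels of a shortest MGS. Its bricks that are $A_R$-modules form an MGS of $A_R$, because subquotients of $A_R$-modules are $A_R$-modules.

The number $c(R,\lambda)$ depends only on the bound quiver of $A_R$ and the relative order of its labels. For fixed $K$ these numbers form a finite table, which we build into the algorithm. Assign the cost of each component to its lowest-numbered arc, and give violated constraints cost $\infty$. Then (10) minimizes a sum with one term for each arc. That term depends only on $H$ and the relative order of $\lambda$ within distance $K+1$ of the arc in $Q$.

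Choose a spanning tree of the dual graph of $T$. To each triangle attach a bag containing its arcs and the $1-\chi$ arcs outside the tree. This is a tree decomposition of $Q$. Enlarge every bag to its neighbourhood of radius $K+1$. The result is again a tree decomposition, and each term of the sum is determined within one bag. The bags have bounded size because $Q$ has degree at most four.

Apply dynamic programming along the tree. A state records the restriction of $H$ to a bag and the weak order of the labels in that bag. Compatible states can be realized simultaneously, because two weak orders that agree on the intersection of their domains extend to the union. There are $O(n)$ bags and boundedly many states per bag. This proves (1).

### A variable surface

By Theorem A, the problem is to decide whether $\delta=0$. A schedule is a certificate, so the problem is in NP. We reduce from 3-SAT. By adding clauses that each contain a fresh variable, we may assume that the incidence graph of the formula is connected.

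**Variables.** For a variable with $\nu$ occurrences, take a ring of triangles $\Delta_j$, indexed by $j\in\mathbb Z/8\nu$, with arrows
$$f_{j-1}\xrightarrow{\omega_j}p_j\xrightarrow{\alpha_j}f_j\xrightarrow{\mu_j}f_{j-1}\quad(j\text{ even}),$$
$$f_j\xrightarrow{\omega_j}p_j\xrightarrow{\alpha_j}f_{j-1}\xrightarrow{\mu_j}f_j\quad(j\text{ odd}).$$
The fan constraints inside the ring are
$$\alpha_j\prec\mu_{j\pm1}\prec\omega_{j\pm2},$$
with $+$ for even $j$ and $-$ for odd $j$.

If all $8\nu$ triangles are good, they own all $16\nu$ arcs of the ring. So each $\Delta_j$ owns $p_j$. Moreover, either every $\Delta_j$ owns $f_{j-1}$, or every $\Delta_j$ owns $f_j$. Call these two states *true* and *false*.

Say that $j$ *leads* if $\alpha_j\prec\omega_j\prec\mu_j$, and *trails* if $\mu_j\prec\alpha_j\prec\omega_j$. The true state says exactly that even indices lead and odd indices trail. The false state says the reverse.

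In either state, every constraint inside the ring strictly increases the following level:

| | $\alpha_j$ | $\mu_j$ | $\omega_j$ |
|---|---|---|---|
| $j$ leads | 0 | 3 | 2 |
| $j$ trails | 2 | 1 | 4 |

So these constraints are acyclic. A chain of them has at most four steps, and each step changes the index by at most one.

**Occurrences.** Reserve the indices $8i,8i+1$ for the $i$-th occurrence of the variable. Call one its *input* $j$ and the other its *output* $j'$. The input is the odd index for a positive literal and the even index for a negative literal. Thus the input leads exactly when the literal is false.

If the literal is false, there is a chain $\alpha_j\prec\mu_{j'}\prec\omega_{j'}$. If it is true, $\alpha_j$ and $\omega_{j'}$ both have level 2, so no chain inside the ring joins them. No chain inside a ring joins different occurrences, since their indices are at distance at least seven.

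**Clauses.** Order the three occurrences in each clause cyclically. For each occurrence, attach a triangle with one boundary side and a *link* arrow from its output arc $p_{j'}$ to the input arc $p_j$ of the next occurrence. This adds the fan constraints
$$\omega_{j'}\prec\text{link}\prec\alpha_j.$$
Attach an ear to every unreserved $p_j$.

A fan entering a ring at an input $j$ stops at the unreserved index $j\pm2$. So no fan closes up, and all vertices of the glued surface lie on its boundary. We have constructed, in polynomial time, a triangulated connected oriented unpunctured surface. Its internal triangles are exactly those of the rings.

Given the states of the rings, a schedule realizing them exists if and only if all the constraints together are acyclic. A cycle must use links. Between successive links, it must pass from the input to the output of a single false literal. So a cycle exists exactly when some clause has three false literals. Hence $\delta=0$ if and only if the formula is satisfiable. ∎

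## References

[ABCP] I. Assem, T. Brüstle, G. Charbonneau-Jodoin, P.-G. Plamondon, *Gentle algebras arising from surface triangulations*, Algebra Number Theory 4 (2010).

[AIR] T. Adachi, O. Iyama, I. Reiten, *τ-tilting theory*, Compos. Math. 150 (2014).

[BST] T. Brüstle, D. Smith, H. Treffinger, *Wall and chamber structure for finite-dimensional algebras*, Adv. Math. 354 (2019).

[BY] T. Brüstle, D. Yang, *Ordered exchange graphs*, in Advances in Representation Theory of Algebras, EMS, 2013.

[CDRSW] E. Cormier, P. Dillery, J. Resh, K. Serhiyenko, J. Whelan, *Minimal length maximal green sequences and triangulations of polygons*, arXiv:1508.02954.

[GMS] A. Garver, T. McConville, K. Serhiyenko, *Minimal length maximal green sequences*, arXiv:1702.07313.

[Ke] B. Keller, *A survey on maximal green sequences*, with an appendix by L. Demonet, arXiv:1904.09247.

[Kl] A. Klyachko, *A funny property of sphere and equations over groups*, Comm. Algebra 21 (1993).

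[L] D. Labardini-Fragoso, *Quivers with potentials associated to triangulated surfaces*, Proc. Lond. Math. Soc. 98 (2009).

[M] M. R. Mills, *Maximal green sequences for quivers of finite mutation type*, arXiv:1606.03799.

[Ta] G. Tahar, *Counting saddle connections in flat surfaces with poles of higher order*, arXiv:1606.03705.
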